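# Unequal Free Energies of Unbuckled 5- and 7-fold Disclinations in Hexatic Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the free energy of an isolated disclination in a framed hexatic membrane, including the entropy of thermal undulations. The result is explicit, to first order in temperature and to all orders in the defect charge, for every ratio of bending rigidity $\kappa$ to hexatic stiffness $K_A$ at which the defect is unbuckled. In this regime the logarithmic divergences of 5- and 7-fold defects have been thought to have equal coefficients. We show that undulations always lower the first and raise the second. At the ratio $\kappa/K_A=1/4$ selected at long wavelengths, the coefficients differ by $0.340\,k_{\rm B}T$. The part of this difference that is linear in the charge depends on the edge, but an asymmetry also exists in the interior: the two defects bind mean Gaussian curvatures $0.190\,k_{\rm B}T/\kappa$ and $-0.106\,k_{\rm B}T/\kappa$. The calculation rests on an exact relation to the conformal modulus of the membrane, which also gives an inequality valid at all temperatures.

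PACS 05.70.Jk, 68.10.-m, 87.22.Bt

## 1 Introduction

A disclination of charge $2\pi q$ in a flat hexatic film costs an energy $\pi K_Aq^2\ln(R/a_0)$, where $R$ is the size of the film and $a_0$ is the core radius [1]. The coefficient is the same for 5-fold ($q=1/6$) and 7-fold ($q=-1/6$) defects. A flexible membrane can break this symmetry by buckling, because Gaussian curvature screens the charge [2]. The 5-fold defect buckles when $\kappa/K_A<11/72$ [3]. Deem and Nelson [4] and Park and Lubensky [5] found that the 7-fold defect buckles when $\kappa/K_A<13/216$, and that it has the higher energy.

This asymmetry has been thought to disappear at long wavelengths. Thermal fluctuations drive $\kappa/K_A$ to $1/4$ [6], where neither defect buckles. Deem and Nelson inserted the running couplings into their zero-temperature energies and concluded that the two logarithms then have the same coefficient. In the renormalization group treatment of Park and Lubensky [7], both defects likewise have the flat-film coefficient, with $K_A$ replaced by

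$$
K_A^{\rm eff}=K_A-\frac{3T}{32\pi}\left(\frac{K_A}{\kappa}\right)^2 . \tag{1}
$$

(We set $k_{\rm B}=1$.) On this view the defects differ only in their core energies [8]. The later work on flexible membranes known to us concerns defect-free hexatics [9] or the zero-temperature energy of defects, as in Refs. [10, 11].

An unbuckled defect, however, is surrounded by a stress that decays as $1/r^2$. This stress competes with bending equally on all scales, so it changes the entropy of the undulations by an amount proportional to $\ln(R/a_0)$.

In this paper we calculate that entropy. For a membrane clamped to a circular frame, we find

$$
F_q=\left[\pi K_Aq^2+T\left(\frac{\lambda}{4}+D(\lambda)\right)\right]\ln\frac{R}{a_0},
\qquad \lambda=\frac{K_A}{2\kappa}(q^2-2q), \tag{2}
$$

where

$$
\begin{aligned}
D(\lambda)={}&\frac12\left(\sqrt{1+\lambda}-1-\frac\lambda2\right)+\left(\sqrt{4+\lambda}-2-\frac\lambda4\right)\\
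&+\sum_{m=2}^\infty\left\{\left[2m^2+2+\lambda+2\sqrt{(m^2-1)(m^2-1-\lambda)}\right]^{1/2}-2m\right\}.
\end{aligned}\tag{3}
$$

Equation (2) omits terms of order $T^2$ and terms that stay bounded as $R\to\infty$. It holds throughout the range $-1<\lambda<3$ in which the flat state is stable. The shift (1) is the $q^2$ term of $D$.

It follows that $F_7-F_5$ diverges logarithmically for every $\kappa/K_A>11/72$. At $\kappa/K_A=1/4$,

$$
F_5=\left(\frac{\pi K_A}{36}-0.200\,T\right)\ln\frac R{a_0},\qquad
F_7=\left(\frac{\pi K_A}{36}+0.140\,T\right)\ln\frac R{a_0}. \tag{4}
$$

Most of this difference comes from a term linear in $q$, which depends on how the edge is held. The function $D$ comes from the interior. It is not even in $q$, and its derivative gives the curvature bound to the defect.

Section 2 derives an exact expression for the dependence of the partition function on the charge. Section 3 obtains Eq. (2) by expanding about the flat state, and Sec. 4 applies it to 5- and 7-fold defects. Section 5 discusses long wavelengths and defect proliferation. That section alone relies on the usual renormalization group and energy–entropy arguments.

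## 2 Fluctuating Hexatic Membranes with a Defect

We use the Hamiltonian of Refs. [2, 4],

$$
H=\frac{K_A}{2}\int d^2S\,g^{ij}(\partial_i\theta-\Omega_i)(\partial_j\theta-\Omega_j)+\frac\kappa2\int d^2S\,\bar H^2 , \tag{5}
$$

with the renormalized surface tension set to zero. Here $\theta$ is the bond angle, $\Omega_i$ is the spin connection, and $\bar H$ is the sum of the principal curvatures.

The membrane is an annulus, clamped with zero slope to the coplanar circles $r=a_0$ and $r=R$. The bond angle is free on both circles. Let $Z_q$ be the partition function with charge $2\pi q$ in the hole, and define

$$
F_q=-T\ln(Z_q/Z_0),\qquad L=\ln(R/a_0),\qquad \beta=1-q .
$$

The core energy and the positional entropy are not included in $F_q$.

Every shape of the annulus has conformal coordinates in which the metric is $e^{2u}(d\tau^2+d\psi^2)$, with $0\le\tau\le M$ and $\psi$ of period $2\pi$. The modulus $M$ depends on the shape. Measured from the $\tau$ direction, the bond angle is $-\beta\psi+\eta$, with $\eta$ single valued. The hexatic energy is then

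$$
\frac{K_A}{2}\int d\tau\,d\psi\left[(\partial_\tau\eta-\partial_\psi u)^2+(\partial_\psi\eta+\partial_\tau u-\beta)^2\right]. \tag{6}
$$

Since $\oint d\psi\,\partial_\psi\eta=0$, the terms containing $\beta$ do not involve $\eta$. For the same shape and the same $\eta$, the energies with and without the defect therefore differ by

$$
H_q-H_0=\pi K_A\left[(\beta^2-1)M-2(\beta-1)U\right]. \tag{7}
$$

Here $U=\bar u(M)-\bar u(0)$, and the bar denotes an average over $\psi$. For a flat annulus $M=U=L$, and Eq. (7) gives $\pi K_Aq^2L$. The combination $\beta^2-1=q^2-2q$ is the one that Vitelli and Turner found, also by conformal mapping, for a defect on a rigid curved substrate [12].

The measure for the shape and for $\eta$ does not depend on $q$. Hence

$$
F_q=-T\ln\left\langle e^{-(H_q-H_0)/T}\right\rangle_0 \tag{8}
$$

exactly, where the average is taken without the defect.

The coefficient $\beta^2-1$ equals $-11/36$ for a 5-fold defect and $13/36$ for a 7-fold defect. Jensen's inequality gives $F_q\le\langle H_q-H_0\rangle_0$. Adding these bounds with weights 13 and 11 eliminates $M$:

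$$
\frac{13F_5+11F_7}{24}\le\frac{\pi K_A}{36}\,\langle U\rangle_0 . \tag{9}
$$

This holds at any temperature and any $\kappa$, whether or not the defects buckle. It is strict whenever the modulus fluctuates.

We now expand in the height $f(r,\phi)$. On each boundary circle, $e^u$ is the arc length per unit $\psi$, so its average is the radius of that circle. Thus $\bar u$ differs from the logarithm of the radius only at second order in the variation of $u$ along the circle. That variation is $O(f^2)$, and so $U=L+O(f^4)$.

To find $M$, recall that $2\pi/M$ is the minimum of $\int d^2S\,g^{ij}\partial_iw\,\partial_jw$ over functions equal to 0 on the inner edge and 1 on the outer edge. To first order in the change of the metric we may use the flat minimizer, $w=\ln(r/a_0)/L$. The integrand is then multiplied by $1-\frac12[(\partial_rf)^2-(\partial_\phi f)^2/r^2]$, which gives

$$
M=L+\frac{W}{4\pi}+O(f^4),\qquad
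W=\int\frac{d^2r}{r^2}\left[(\partial_rf)^2-\frac{(\partial_\phi f)^2}{r^2}\right]. \tag{10}
$$

In $H_0$, the field $\eta$ couples to $f$ only through terms of order $\eta f^2$ and higher. The part of $H_q$ quadratic in $f$ is therefore

$$
\frac\kappa2\left[\int d^2r\,(\nabla^2f)^2+\lambda W\right], \tag{11}
$$

with $\lambda$ as in Eq. (2). For $q=\pm1/6$, this agrees up to boundary terms with the small-slope energies of Ref. [4].

The Faddeev–Popov and Liouville factors in the measure [7] are independent of $q$ and smaller than $H$ by a factor of $T$. Like the anharmonic terms, they affect $F_q$ only at order $T^2$. Thus

$$
F_q=\pi K_Aq^2L-T\ln\left\langle e^{-\kappa\lambda W/2T}\right\rangle_{\rm G}+O(T^2), \tag{12}
$$

where G denotes the Gaussian average with the bending energy alone.

## 3 The Free Energy of an Unbuckled Disclination

Let $t=\ln(r/a_0)$ and write

$$
f=\frac{r}{\sqrt{2\pi}}\sum_m h_m(t)e^{im\phi}.
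$$

Each integer $m$ accounts for one real field, with $h_m=h_m'=0$ at $t=0$ and $t=L$. In these variables the form (11) has constant coefficients. A component $e^{i\omega t}$ of $h_m$ has stiffness $\kappa P_m(\omega)$, where

$$
P_m=P_m^0(1+\lambda v_m),\qquad
P^0_m=[\omega^2+(m-1)^2][\omega^2+(m+1)^2],\qquad
v_m=\frac{\omega^2+1-m^2}{P_m^0}. \tag{13}
$$

Since $P_m^0=(\omega^2+m^2-1)^2+4\omega^2$, we have

$$
v_0=\frac1{\omega^2+1},\qquad v_{\pm1}=\frac1{\omega^2+4},\qquad
|v_m|\le\frac1{\omega^2+m^2-1}\quad(|m|\ge2). \tag{14}
$$

Also $v_2(0)=-1/3$. All the factors $1+\lambda v_m$ are therefore positive precisely when $-1<\lambda<3$, which we assume from now on. The endpoints reproduce the thresholds $11/72$ and $13/216$.

We factor $P_m=(\omega^2+y_m^2)(\omega^2+\tilde y_m^2)$, with

$$
y_m^2+\tilde y_m^2=2m^2+2+\lambda,\qquad y_m^2\tilde y_m^2=(m^2-1)(m^2-1-\lambda).
$$

The discriminant is $8m^2(2+\lambda)+\lambda^2\ge0$, so we may take $0\le y_m\le\tilde y_m$. The shape exponents of Ref. [4] are $y_0$ for the 5-fold defect and $y_2$ for the 7-fold defect. The free energy involves all of the exponents, through the sums

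$$
S_m(\lambda)=y_m+\tilde y_m=\left[2m^2+2+\lambda+2\sqrt{(m^2-1)(m^2-1-\lambda)}\right]^{1/2}. \tag{15}
$$

In particular, $S_0=1+\sqrt{1+\lambda}$ and $S_{\pm1}=\sqrt{4+\lambda}$. For $|m|\ge2$, $S_m=2|m|+O(\lambda^2/|m|^3)$.

Mode $m$ contributes a factor $d_m^{-1/2}$ to the average in Eq. (12), where $d_m$ is the ratio of the clamped determinants with and without the defect. To evaluate it, regard a clamped function as a function of period $L$ that is conditioned on $h(0)=h'(0)=0$. In the periodic ensemble, $h(0)$ and $h'(0)$ are independent Gaussian variables. Their variances are $TC_0/\kappa$ and $TC_2/\kappa$, where

$$
C_j(\lambda)=\frac1L\sum_\omega\frac{\omega^j}{P_m(\omega)},\qquad \omega\in\frac{2\pi}{L}\mathbb Z .
$$

Conditioning multiplies the partition function by their joint density at zero, which is proportional to $(C_0C_2)^{-1/2}$. Hence

$$
d_m=\frac{C_0(\lambda)\,C_2(\lambda)}{C_0(0)\,C_2(0)}\prod_\omega(1+\lambda v_m). \tag{16}
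$$

The product formula for $\sinh$ turns this into

$$
d_m=e^{[S_m(\lambda)-S_m(0)]L}\,\frac{B_m(\lambda)}{B_m(0)},\qquad
B_m=(1-e^{-y_mL})^2(1-e^{-\tilde y_mL})^2\,C_0C_2 . \tag{17}
$$

For $m=\pm1$, the exponent $y_m$ vanishes for all $\lambda$. We give it a small constant value and take this to zero in the ratio.

The factors $B_m$ contribute only bounded terms, even when summed over $m$. Indeed, $C_j(\lambda)/C_j(0)$ is a weighted average of $1/(1+\lambda v_m)$. By Eq. (14), its logarithm is $O(1/(1+m^2))$ uniformly in $L$, and so is its derivative at $\lambda=0$. For $|m|\ge2$ we also have

$$
y_m^2\ge\frac{(m^2-1)(m^2-1-\lambda)}{2m^2+2+\lambda}\ge c^2m^2
$$

for some $c(\lambda)>0$. The exponential factors in $B_m$, and their derivatives at $\lambda=0$, therefore give sums that are bounded for $L\ge1$.

We treat the term linear in $\lambda$ separately. The remainder is

$$
\frac12\sum_m\left[\ln d_m-\lambda\,\partial_\lambda\ln d_m\big|_{\lambda=0}\right]=D(\lambda)\,L+O(1),
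$$

with

$$
\begin{aligned}
D(\lambda)&=\frac12\sum_m\left[S_m(\lambda)-S_m(0)-\lambda S_m'(0)\right]\\
&=\frac12\sum_m\int\frac{d\omega}{2\pi}\left[\ln(1+\lambda v_m)-\lambda v_m\right].
\end{aligned}\tag{18}
$$

The first line is Eq. (3). By Eq. (14), the second line converges absolutely, so $D$ does not depend on the ultraviolet cutoff.

The term linear in $\lambda$ is $\kappa\lambda\langle W\rangle_{\rm G}/2$. It needs more care, because $\sum_m\int d\omega\,v_m$ converges only conditionally. Define

$$
A_m(t)=\frac\kappa T\left\langle|h_m+h_m'|^2-m^2|h_m|^2\right\rangle_{\rm G},
$$

so that $\int_0^LA_m\,dt=\partial_\lambda\ln d_m|_{\lambda=0}$. We have $S_0'(0)=1/2$ and $S_{\pm1}'(0)=1/4$, and the other $S_m'(0)$ vanish. The bounds on $B_m$ then give

$$
\sum_m\int_0^LA_m\,dt=L+O(1).
$$

The sum and the integral may be exchanged. In the periodic ensemble, $A_m$ is constant and exponentially small at large $|m|$. Conditioning subtracts from the covariance two rank-one terms, each built from a function of unit norm with respect to $P_m^0$. Each contributes at most $\sup_\omega(\omega^2+1+m^2)/P_m^0=O(m^{-2})$ to $\int|A_m|\,dt$.

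Now $(2\pi)^{-1}\sum_mA_me^{im\alpha}$ is the correlation of radial slopes minus that of azimuthal slopes, in units of $T/\kappa$, between two points an angle $\alpha$ apart on a circle. Summing over $m$ thus amounts to separating the points azimuthally and then letting them merge. A physical cutoff has no such preferred direction, and we must correct for this.

The Green's function of $\nabla^4$ is $\rho^2\ln\rho/8\pi$ plus a smooth function, where $\boldsymbol\rho$ is the separation. The singular part of the slope correlation is

$$
-\frac{T}{8\pi\kappa}\left[(2\ln\rho+1)\,\delta_{ij}+\frac{2\rho_i\rho_j}{\rho^2}\right]. \tag{19}
$$

Its $rr$ component minus its $\phi\phi$ component is $-(T/4\pi\kappa)\cos2\chi$, where $\chi$ is the angle between $\boldsymbol\rho$ and the radial direction. This equals $T/4\pi\kappa$ for azimuthal separation, and it averages to zero for any isotropic cutoff. Subtracting the spurious constant gives

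$$
\frac\kappa T\langle W\rangle_{\rm G}=\int_0^Ldt\left[\sum_mA_m(t)-\frac12\right]=\frac L2+O(1). \tag{20}
$$

The linear term in Eq. (12) is therefore $T\lambda L/4$. Together with Eq. (18), this establishes Eq. (2).

We can check Eq. (20) without a mode sum and without pinning the core. To second order in $f$, the Gaussian curvature enclosed by a circle of radius $r$ is

$$
Q(r)=\frac12\oint d\phi\left[(\partial_rf)^2-\frac{(\partial_\phi f)^2}{r^2}-r\,\partial_r\frac{(\partial_\phi f)^2}{r^2}\right]. \tag{21}
$$

For a point defect at the center of a clamped disk, the Coulomb coupling between charge and curvature [2] is

$$
-K_Aq\int_0^R\frac{dr}{r}\,Q(r)=-\frac{K_Aq}{2}\left[W+\pi|\nabla f(0)|^2\right].
$$

The Green's function of the clamped disk [13] gives a slope anisotropy $Tr^2/4\pi\kappa R^2$, so $\langle W\rangle$ is now bounded. On the other hand, $\langle|\nabla f(0)|^2\rangle=TL/2\pi\kappa+O(1)$. The coupling therefore averages to $-K_AqTL/4\kappa$. This is exactly the part of $T\lambda L/4$ that is linear in $q$.

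## 4 The Free Energies of 5- and 7-fold Disclinations

The two defects correspond to

$$
\lambda_5=-\frac{11K_A}{72\kappa},\qquad \lambda_7=\frac{13K_A}{72\kappa}.
$$

We first expand $D$. For $m\ge2$ and $n=m^2-1$,

$$
S_m-2m=-\frac{\lambda^2}{16mn}-\frac{\lambda^3}{32mn^2}+O(\lambda^4).
$$

The sums telescope, with $\sum_{m\ge2}1/(mn)=1/4$ and $\sum_{m\ge2}1/(mn^2)=1/16$. Adding the first two terms of Eq. (3), we find

$$
D(\lambda)=-\frac{3}{32}\lambda^2+\frac1{32}\lambda^3+O(\lambda^4). \tag{22}
$$

By Eq. (18), $D$ is strictly concave, with its maximum at $D(0)=0$. The thermal coefficient $\lambda/4+D$ is therefore negative for an unbuckled 5-fold defect.

For the 7-fold defect, we use $\lambda v_m\ge-\lambda/3$, together with the inequality $\ln(1+x)-x\ge-x^2/[2(1-\delta)]$ for $x\ge-\delta$ and $0\le\delta<1$. Comparison with the quadratic term of Eq. (22) gives

$$
D(\lambda)\ge-\frac{3\lambda^2}{32(1-\lambda/3)},\qquad 0\le\lambda<3. \tag{23}
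$$

Hence $\lambda/4+D>0$ for $0<\lambda<24/17$. When $\kappa/K_A>11/72$, we have $\lambda_7<13/11<24/17$. It follows that

$$
\frac{F_5}{L}<\frac{\pi K_A}{36}<\frac{F_7}{L}
$$

at order $T$ and large $L$, whenever both defects are unbuckled. For $\kappa/K_A<11/72$, the zero-temperature energies already differ [4].

The table evaluates Eq. (3) at $\kappa/K_A=1/4$ and gives Eq. (4). The terms with $|m|\ge3$ are obtained from the expansion of $S_m$ above.

| | 5-fold | 7-fold |
|---|---|---|
| $\lambda$ | $-11/18$ | $13/18$ |
| $m=0$ | $-0.03542$ | $-0.02439$ |
| $m=\pm1$ | $-0.00633$ | $-0.00749$ |
| $m=\pm2$ | $-0.00354$ | $-0.00621$ |
| remaining $m$ | $-0.00190$ | $-0.00280$ |
| $D$ | $-0.0472$ | $-0.0409$ |
| $\lambda/4+D$ | $-0.2000$ | $0.1397$ |
| $dD/d\lambda$ | $0.190$ | $-0.106$ |

The term linear in $q$ is sensitive to the edge. If the outer edge undulates, $U$ increases by $(4\pi)^{-1}\oint d\phi\,(\partial_\phi f/R)^2$, and by Eq. (7) the energy increases by $2\pi K_Aq$ times this amount. An edge as rough as the interior would have $\langle(\partial_\phi f/R)^2\rangle=TL/4\pi\kappa$, which would cancel the linear term. This term thus acts like the surface potential of a conductor. The result (4) is specific to a rigid frame.

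The interior contribution $D$ is itself asymmetric. In powers of the charge, Eq. (22) reads

$$
D=-\frac3{32}\left(\frac{K_A}{\kappa}\right)^2q^2+\frac1{32}\left(\frac{K_A}\kappa\right)^2\left(3-\frac{K_A}\kappa\right)q^3+O(q^4). \tag{24}
$$

The first term of $TD$ equals $\pi q^2(K_A^{\rm eff}-K_A)$. This recovers Eq. (1), which Park and Lubensky obtained from a sine-Gordon theory, and is a second check on the calculation. The next term is $-q^3/2$ at $\kappa/K_A=1/4$. It cannot be absorbed into a stiffness, a core energy or a surface potential.

The interior asymmetry is much larger in the curvature bound to the defect. In terms of the modes, Eq. (21) is

$$
Q=\frac12\sum_m\left[|h_m'|^2+(1-m^2)\left(|h_m|^2+\partial_t|h_m|^2\right)\right].
$$

For $a_0\ll r\ll R$, the averages take their values on the infinite $t$ line, and the total derivative drops out. The corrections decay as powers of $a_0/r$ and $r/R$. The exception is $m=\pm1$, where only $h_m'$ enters and the constraint $\int h_m'\,dt=0$ gives a correction of order $1/L$. Subtracting the defect-free value, we obtain

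$$
\langle Q\rangle_q-\langle Q\rangle_0=\frac{T}{2\kappa}\sum_m\int\frac{d\omega}{2\pi}\left[\frac{v_m}{1+\lambda v_m}-v_m\right]=\frac T\kappa\,\frac{dD}{d\lambda}. \tag{25}
$$

This quantity is independent of $r$ and of the cutoff, and it involves only the fluctuations far from the edges.

At zero temperature an unbuckled defect carries no net curvature [4]. At positive temperature it carries, on average, the curvature of a shallow cone or saddle, with the sign that screens its charge. At $\kappa/K_A=1/4$, the 5-fold defect binds $0.190\,T/\kappa$ and the 7-fold defect binds $-0.106\,T/\kappa$. The magnitudes differ by a factor of $1.8$, whereas any theory symmetric under $q\to-q$ would make them equal. The right side of Eq. (25) diverges at $\lambda=-1$ and $\lambda=3$, so the expansion in $T$ fails close to either buckling threshold.

## 5 Long Wavelengths and Defect Proliferation

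So far we have expanded in $T$ at fixed $R$. To take $R\to\infty$ at fixed $T$, we assume, as in Ref. [4], that the higher logarithms are summed by the recursion relations [6]

$$
\frac{dK_A}{dl}=0,\qquad \frac{d\kappa}{dl}=-\frac{3T}{4\pi}\left(1-\frac{K_A}{4\kappa}\right). \tag{26}
$$

The thermal term in Eq. (2) then becomes $T\int_0^Ldl\,[\lambda/4+D(\lambda)]$, with $\lambda$ evaluated from $\kappa(l)$. Since $\kappa(l)\to K_A/4$, Eq. (4) gives the asymptotic coefficients throughout the basin of the fixed line. The flow removes the buckling but leaves the coefficients unequal.

The positional entropy of a defect is the logarithm of the true area. This area exceeds the projected area by a factor $1+TL/4\pi\kappa$, so on the fixed line the entropy is $d_FL$, with $d_F=2+T/\pi K_A$. A single defect becomes favorable when $F_q=Td_FL$.

For order with $p$-fold symmetry, $q=\pm1/p$. This condition then puts $T/K_A$ at order $p^{-2}$, so the expansion is controlled at large $p$. Equations (2) and (24) give

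$$
\frac{\pi K_A}{p^2T_\pm}=2\pm\frac1p+\frac{3}{2p^2}+O(p^{-3}). \tag{27}
$$

The omitted two-loop terms in $F_q/TL$ vanish at $q=0$, so they are of order $qT/K_A\sim p^{-3}$.

For a hexatic, Eq. (4) gives $\pi K_A/36T\approx2.21$ for the 5-fold defect and $1.88$ for the 7-fold defect. Equation (1) alone gives the common value $2.04$. By the single-defect criterion of Ref. [4], a framed membrane therefore admits a 7-fold defect only at a temperature about 18% above that at which it admits a 5-fold defect.

These thresholds should not be read as two thermodynamic transitions. Unbinding in the bulk is governed by neutral pairs, and hence by the product of the two fugacities [7]. The corresponding condition is $F_5+F_7=2Td_FL$, from which all odd powers of $q$ cancel. The remaining interior term is $[D(\lambda_5)+D(\lambda_7)]/2=-0.0440$, close to the value $-1/24$ given by Eq. (1). We therefore still expect a single transition, very near the temperature found by Park and Lubensky. Charge neutrality is enough to give this, even though the two defects have unequal free energies.

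## References

1. D. R. Nelson and B. I. Halperin, Phys. Rev. B **19**, 2457 (1979).
2. D. R. Nelson and L. Peliti, J. Phys. (Paris) **48**, 1085 (1987).
3. E. Guitter and M. Kardar, Europhys. Lett. **13**, 441 (1990).
4. M. W. Deem and D. R. Nelson, "Free energies of isolated 5- and 7-fold disclinations in hexatic membranes," arXiv:cond-mat/9512079.
5. J.-M. Park and T. C. Lubensky, J. Phys. I France **6**, 493 (1996).
6. F. David, E. Guitter and L. Peliti, J. Phys. (Paris) **48**, 2059 (1987).
7. J.-M. Park and T. C. Lubensky, "Topological defects on fluctuating surfaces," arXiv:cond-mat/9512108; "Sine-Gordon field theory for the Kosterlitz-Thouless transitions on fluctuating membranes," arXiv:cond-mat/9512109, especially Eqs. (2.2) and (3.31).
8. M. W. Deem, "Disclination asymmetry in two-dimensional nematic liquid crystals with unequal Frank constants," arXiv:cond-mat/9606147, Sec. VII.
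9. A. Codello and O. Zanusso, "Renormalization group flow of hexatic membranes," arXiv:1304.4953.
10. R. Kupferman, C. Maor and D. Padilla-Garza, "Energy scaling laws for thin elastic sheets with topological defects," arXiv:2608.23134.
11. R. Yamaletdinov, M. I. Katsnelson and O. V. Yazyev, "Breakdown of charge-conjugation symmetry of disclinations in 2D crystals," arXiv:2608.30921.
12. V. Vitelli and A. M. Turner, Phys. Rev. Lett. **93**, 215301 (2004).
13. T. Boggio, Rend. Circ. Mat. Palermo **20**, 97 (1905).
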